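# Axiomatizing Silent Steps and Dense Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Yi's proof system for timed automata is complete for strong timed bisimilarity. Milner's method for passing from strong to weak bisimilarity does not extend to it: silent cycles cannot be removed from timed automata, and a recursive equation may have several solutions even if each of its cycles takes positive time. We give a finite axiom system that is sound and complete for weak timed bisimilarity, and for timed observational congruence, over all timed automata. Invariants, deadlines, diagonal constraints and Zeno cycles of silent edges are all allowed. The system uses two auxiliary operators, a bare delay prefix and a choice over the reals. Beyond the laws of strong bisimilarity, it has Milner's three $\tau$-laws, a law for $\tau$-loops and a law for adding delays. We also show that in the language of timed automata alone no finite set of axiom schemes is complete, even together with all laws of strong timed bisimilarity and guarded unique fixpoint induction.

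## 1. Introduction

Timed automata [AD94] are the standard model of real-time systems. When an implementation is compared with a specification, its internal activity is represented by the silent action $\tau$. The comparison is then made up to *weak timed bisimilarity*, under which a delay of length $d$ may be answered by any sequence of delays and $\tau$ steps of total duration $d$.

For untimed finite-state processes, both strong bisimilarity and observational congruence have complete axiomatizations [Mil84, Mil89]. The second result has been extended to maximal progress [HL98] and to discrete time [Bra21]. Over dense time, Aceto and Jeffrey [AJ95] axiomatized a class of regular timed processes, and Lin and Yi [LY02] the full class of timed automata. Both results concern the strong equivalence. To our knowledge, no complete axiomatization of the weak equivalence has been given for timed automata.

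The difficulty lies in silent cycles. Milner's proof removes them and then appeals to the uniqueness of solutions of guarded equations. In timed automata such cycles add expressive power [BPDG98], so they have to stay. Nor can the passage of time serve as a guard, since a single delay can be answered by arbitrarily many turns around a cycle (Example 3.1).

In this paper we solve the axiomatization problem for timed automata. Section 2 introduces a calculus of timed automata and proves two finiteness properties. The main one says that a weak move of duration less than one can always be realized by a path of bounded length.

Section 3 embeds the automaton calculus into a *basic calculus* with a delay prefix $\delta(t).E$ and a choice $\int_u E$ over the reals. Expressing waiting as recursion over a bare delay prefix is the device used for discrete time in [Bra21]. In the basic calculus, a delay that is interrupted by silent steps can be written as a single transition. We show that a few local laws suffice to *square* the transition relation of a process, whatever its cycles. By the bound of Section 2, finitely many squarings turn every short weak move into a transition, and then weak bisimilarity becomes strong bisimilarity. This gives completeness (Theorem 3.12), with uniqueness of solutions used for the strong equivalence only.

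Section 4 asks whether the auxiliary operators are needed. For each $k$ we exhibit two equivalent automata with $k+2$ clocks that cannot be equated by laws of the automaton calculus displaying at most $k$ edges (Theorem 4.7). Sections 5 and 6 discuss related and future work.

## 2. Timed Automata

### 2.1. An Automaton Calculus

The denumerable set $\mathit{Act}$ of actions, ranged over by $\alpha$, contains $\tau$. The other actions $a,b,\dots$ are *visible*. A *valuation* $v$ maps clocks $x,y,\dots$ to $\mathbb R_{\ge0}$. The valuation $v+d$ adds $d$ to every clock, and $v[r]$ sets the clocks in the finite set $r$ to zero. *Clock constraints* are Boolean combinations of atoms $x\bowtie c$ and $x-y\bowtie c$, with $c\in\mathbb N$ and ${\bowtie}\in\{<,=,>\}$.

A *waiting condition* $J=(I,D)$ consists of two clock constraints, an invariant and a deadline. We write $J(v,d)$ if
$$0<d<1,\qquad v+t\models I \text{ for all } t\in[0,d],\qquad v+t\not\models D \text{ for all } t\in[0,d).$$

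*Automaton terms* are given by the following syntax, a variant of that of [LY02]:
$$L ::= X \mid \mathit{wait}_J(T)\mid \mathit{rec}X.L \qquad\qquad T::=\sum_{i=1}^m g_i\to\alpha_i(r_i).L_i$$
The body of a recursion is not a variable. Each summand of $T$ is an *edge*, with a clock constraint $g_i$ as guard and with reset set $r_i$. The order of edges is immaterial, and we omit true guards and empty reset sets. We write $\mathit{lazy}(T)$ when $J=(\mathit{tt},\mathit{ff})$ and $\mathit{urg}(T)$ when $J=(\mathit{tt},\mathit{tt})$.

Unfolding the leading recursions of a closed term $L$ yields a term $\mathit{wait}_J(T)$, its *head*. The *states* $(L,v)$ have the transitions
$$(L,v)\xrightarrow{\alpha_i}(L_i,v[r_i])\ \text{ if } v\models g_i,\qquad\qquad (L,v)\xrightarrow{d}(L,v+d)\ \text{ if } J(v,d).$$
An *automaton* is a finite set of closed terms, its *locations*, that contains the targets of all their edges. Every closed term belongs to an automaton.

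Conversely, every timed automaton in the usual sense is denoted by a closed term, once the source and target invariants of each edge are included in its guard. Maximal progress is obtained by taking as deadline the disjunction of the guards of the $\tau$-edges. The bound $d<1$ is only a convention. A longer delay respects $I$ and $D$ exactly when it is a sequence of permitted short delays, so the weak moves defined next are the usual ones.

### 2.2. Weak Timed Bisimulation Equivalence

Consider any transition system with labels $\lambda\in\mathit{Act}\cup\mathbb R_{>0}$. The *duration* of a finite path is the sum of its delays. A path is *silent* if it has no visible action. *Weak moves* are defined as follows:

- $p\overset{\tau}{\Rightarrow}q$ if a possibly empty path of $\tau$ steps leads from $p$ to $q$;
- $p\overset{a}{\Rightarrow}q$ if $p\overset{\tau}{\Rightarrow}\xrightarrow{a}\overset{\tau}{\Rightarrow}q$;
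- $p\overset{d}{\Rightarrow}q$ if a silent path of duration $d$ leads from $p$ to $q$.

A weak move is *short* unless its label is a number $d\ge1$.

**Definition 2.1.** A relation $\mathcal S$ is a *weak simulation* if $p\,\mathcal S\,q$ and $p\xrightarrow{\lambda}p'$ imply $q\overset{\lambda}{\Rightarrow}q'$ for some $q'$ with $p'\,\mathcal S\,q'$. It is a *weak bisimulation* if its inverse is a weak simulation too. *Weak timed bisimilarity* $\approx$ is the largest weak bisimulation.

*Timed observational congruence* $p\simeq q$ holds if every transition $p\xrightarrow{\lambda}p'$ is answered by a move $q\overset{\lambda}{\Rightarrow}q'\approx p'$ along a nonempty path, and symmetrically.

We write $\sim$ for strong bisimilarity. The three relations are equivalences, with ${\sim}\subseteq{\simeq}\subseteq{\approx}$. A weak simulation also matches weak moves by weak moves, one step at a time. Hence weak simulations are closed under composition.

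### 2.3. Retiming

Fix a finite set of clocks and a bound $M\ge1$ on the constants of the automata under consideration. We write $v\cong w$ if $v$ and $w$ satisfy the same atoms with $c\le M$. The finitely many classes of $\cong$ are the *regions*, and each is defined by a clock constraint. The *critical points* of $v$ are the numbers $c-v(x)$ with $c\in\{0,\dots,M\}$.

**Definition 2.2.** Let $v\cong w$. A *retiming* from $v$ to $w$ is an increasing bijection $h$ of $[0,1)$ such that $v(x)+t-c$ and $w(x)+h(t)-c$ have the same sign, for all $x$, all $c\in\{0,\dots,M\}$ and all $t\in[0,1)$.

Let $t<1$, and let $f$ be a partial map from clocks to $[0,t]$, recording times of last resets. The valuation $v\langle f,t\rangle$ gives $x$ the value $t-f(x)$ if $f(x)$ is defined, and $v(x)+t$ otherwise.

**Lemma 2.3.** *If $v\cong w$, there is a retiming from $v$ to $w$. For every such retiming $h$:*

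1. *$v\langle f,t\rangle\cong w\langle h\circ f,h(t)\rangle$;*
2. *a path of duration $t<1$ from $(L,v)$, with edges taken at times $t_i$, yields a path of duration $h(t)$ from $(L,w)$, with the same number of steps and the same edges taken at times $h(t_i)$.*

*Proof.* The region of $v$ determines how its critical points compare with $0$, with $1$ and with each other. So the critical points of $v$ and of $w$ in $[0,1)$, together with $0$, correspond in an order-preserving way. Linear interpolation gives a retiming.

For (1) we inspect the atoms.

- If $f(x)$ is undefined, $x\bowtie c$ is preserved by Definition 2.2.
- If $f(x)$ is defined, the value $t-f(x)$ lies in $[0,1)$, and $h$ preserves whether it is zero.
- If neither $f(x)$ nor $f(y)$ is defined, $x-y$ keeps its initial value, and $v\cong w$.
- If both are defined, $x-y$ has the value $f(y)-f(x)\in(-1,1)$, whose sign $h$ preserves.
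- If only $f(y)$ is defined, $x-y$ has the value $v(x)+f(y)$, and Definition 2.2 applies at time $f(y)$. This also settles the atoms on $y-x$.

Every valuation met along a path, including those inside delays, has the form $v\langle f,t\rangle$. By (1), all guards, invariants and deadlines have the same truth values at corresponding times. This proves (2). ∎

The next property is essentially due to Čerāns [Cer92]. We write $v\oplus v'$ for the joint valuation on the disjoint union of two clock sets.

**Proposition 2.4.** *If $(L,v)\approx(L',v')$ and $v\oplus v'\cong w\oplus w'$, then $(L,w)\approx(L',w')$.*

*Proof.* We show that the pairs $((L,w),(L',w'))$ obtained in this way form a weak bisimulation. Let $h$ be a retiming from $v\oplus v'$ to $w\oplus w'$. Its inverse is a retiming in the other direction, so it turns a transition of $(L,w)$ into one of $(L,v)$. The latter is answered by a path from $(L',v')$ of the same duration. Applying $h$ gives a path from $(L',w')$ whose duration is that of the original transition. The two final joint valuations lie in the same region by Lemma 2.3(1). The other direction is symmetric. ∎

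**Proposition 2.5.** *For every automaton there is a number $N$ such that every short weak move between its states is realized by a path of at most $N$ steps.*

*Proof.* Consider a path from $(L,v)$ to $(L',v\langle f,t\rangle)$ that realizes a short weak move, where $t$ is its duration and $f$ records its last resets. Its *type* consists of:

- the locations $L$ and $L'$, the visible action if there is one, the region of $v$ and the domain of $f$;
- the ordering, with equalities, of $0$, $t$, the numbers $f(x)$ and the critical points of $v$.

There are finitely many types. Choose one path of each type that occurs, and let $N$ bound their lengths.

Take any other such path, with data $w,f',t'$, and let $v,f,t$ be the data of the chosen path of its type. Interpolating between the listed points gives a retiming $h$ from $v$ to $w$ with $h(t)=t'$ and $h\circ f=f'$. By Lemma 2.3, it turns the chosen path into one with the same source, target and weak label as the given path. ∎

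## 3. Axiomatizing Timed Automata

### 3.1. A Basic Calculus

*Real variables* $u,d,x,\dots$ range over $\mathbb R_{\ge0}$ and include the clocks. Data terms $t$ are built from real variables and natural numbers by addition. Conditions $\varphi$ are first-order formulas over $(\mathbb R_{\ge0},+,<,0,1)$, so their validity is decidable. *Expressions* $E$, *prefixes* $\gamma$ and *abstractions* $K$ are given by
$$E::=\mathbf 0\mid\gamma.E\mid\varphi\to E\mid E+E\mid\textstyle\int_uE\mid K(\tilde t)\qquad \gamma::=\alpha\mid\delta(t)\qquad K::=X\mid(\tilde u)E\mid\mathit{rec}X.K$$

Process variables and abstractions have arities, which must be respected. In $(\tilde u)E$, the tuple $\tilde u$ contains all free real variables of $E$, and we identify $((\tilde u)E)(\tilde t)$ with $E\{\tilde t/\tilde u\}$. In $\mathit{rec}X.K$, every free occurrence of $X$ in $K$ lies under a prefix, which may be $\tau$. The abstractions $\alpha.K$ and $K+K'$ are defined pointwise.

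A *process* is an expression without free variables of either kind. In processes we allow real constants, and we identify closed data terms with their values. Table 1 gives the operational semantics.

| Transition | Premise |
|---|---|
| $\alpha.E\xrightarrow{\alpha}E$ | none |
| $\delta(d).E\xrightarrow{d}E$ | $d>0$ |
| $(\varphi\to E)\xrightarrow{\lambda}E'$ | $\varphi$ is true and $E\xrightarrow{\lambda}E'$ |
| $E+F\xrightarrow{\lambda}E'$ and $F+E\xrightarrow{\lambda}E'$ | $E\xrightarrow{\lambda}E'$ |
| $\int_uE\xrightarrow{\lambda}E'$ | $E\{c/u\}\xrightarrow{\lambda}E'$ for some $c\in\mathbb R_{\ge0}$ |
| $(\mathit{rec}X.K)(\tilde c)\xrightarrow{\lambda}E'$ | $K\{\mathit{rec}X.K/X\}(\tilde c)\xrightarrow{\lambda}E'$ |

*Table 1. Operational rules of the basic calculus.*

Fix a tuple $\tilde x$ containing the clocks in use. We regard every automaton term as an abstraction over $\tilde x$. Variables and recursion are read as themselves, and $\mathit{wait}_J(\sum_i g_i\to\alpha_i(r_i).L_i)$ abbreviates
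$$\mathit{rec}W.(\tilde x)\Big(\sum_i g_i\to\alpha_i.L_i(\tilde x[r_i])\;+\;\int_d J(\tilde x,d)\to\delta(d).W(\tilde x+d)\Big)\tag{1}$$
with $W$ fresh. Theorem 3.6 will confirm that the process $L(v)$ is strongly bisimilar to the state $(L,v)$.

### 3.2. Axiomatization

As in [HLR01, LY02], judgments carry conditions. We use *strong* judgments $\varphi\rhd E\equiv F$ and *weak* judgments $\varphi\rhd E=F$, and we omit the condition $\mathit{tt}$. The sign $\doteq$ stands for either $\equiv$ or $=$, consistently within a rule. For abstractions, $K\doteq K'$ means $K(\tilde u)\doteq K'(\tilde u)$ with distinct variables $\tilde u$.

The axiom system $\mathcal A$ consists of Tables 2 and 3.

| Name | Axiom or rule |
|---|---|
| (Eq) | under a fixed condition, $\doteq$ is an equivalence preserved by prefixing and by $+$ |
| (Incl) | from $\varphi\rhd E\equiv F$ infer $\varphi\rhd E=F$ |
| (Inst) | from $\varphi\rhd E\doteq F$ infer $(\varphi\rhd E\doteq F)\{t/u\}$ |
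| (Case) | from $\varphi_i\rhd E\doteq F$ for $1\le i\le n$ infer $\varphi\rhd E\doteq F$, if $0\le n\le2$, the formula $\varphi\Rightarrow\exists\tilde u\bigvee_i\varphi_i$ is valid, and $\tilde u$ is not free in $E,F$ |
| (Leib) | $(t=t')\rhd E\{t/u\}\equiv E\{t'/u\}$ |
| (A1), (A2) | $E+F\equiv F+E$ and $(E+F)+G\equiv E+(F+G)$ |
| (A3), (A4) | $E+E\equiv E$ and $E+\mathbf 0\equiv E$ |
| (G1), (G2) | $\varphi\rhd(\varphi\to E)\equiv E$ and $\neg\varphi\rhd(\varphi\to E)\equiv\mathbf 0$ |
| (Int1) | $E\{t/u\}+\int_uE\equiv\int_uE$ |
| (Int2) | from $\varphi\rhd E+F\doteq F$ infer $\varphi\rhd(\int_uE)+F\doteq F$, if $u$ is not free in $\varphi,F$ |
| (Rec1) | $\mathit{rec}X.K\equiv K\{\mathit{rec}X.K/X\}$ |
| (Rec2) | from $K'\equiv K\{K'/X\}$ infer $K'\equiv\mathit{rec}X.K$ |
| (Rec3) | from $K=K'$ infer $\mathit{rec}X.K=\mathit{rec}X.K'$ |

*Table 2. Structural axioms and rules.*

| Name | Axiom |
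|---|---|
| (Tau1) | $\gamma.\tau.E=\gamma.E$ |
| (Tau2) | $\tau.E=\tau.E+E$ |
| (Tau3) | $\gamma.(\tau.E+F)=\gamma.(\tau.E+F)+\gamma.E$ |
| (Loop) | $\mathit{rec}X.(\tau.X+K)=\tau.K$, if $X$ is not free in $K$ |
| (Add) | $t>0\wedge t'>0\;\rhd\;\delta(t).(\delta(t').E+F)=\delta(t).(\delta(t').E+F)+\delta(t+t').E$ |

*Table 3. Axioms for silent steps and time.*

Notice that the premise of (Rec2) must be derived without Table 3. The next example shows why.

**Example 3.1.** Let $L$ be $\mathit{lazy}(x>0\to\tau(x).X)$. Each turn around the cycle of $\mathit{rec}X.L$ takes positive time. Define
$$Q:=\mathit{rec}X.\mathit{lazy}\big(x>0\to\tau(x).X\;+\;x>0\to a(x).X\big),\qquad A:=L\{Q/X\}.$$
Put $(Q,0)$ and all states of location $A$ in one class, and the states of $Q$ with $x>0$ in another. From each of these states, both classes can be reached silently in any given positive time. It follows that the partition is a weak bisimulation.

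In particular $(Q,0)\approx(A,0)$, and so $A\simeq L\{A/X\}$ at every valuation. Yet $A$ can eventually perform $a$, whereas $\mathit{rec}X.L$ cannot.

### 3.3. Soundness

A strong judgment is *valid* if its sides are related by $\sim$ under every substitution of closed abstractions for process variables and every assignment that satisfies its condition. Validity of weak judgments is defined in the same way with $\simeq$.

Let $G$ be an expression whose only possible free variable is $X$. We write $G[K]$ for $G\{K/X\}$, and similarly for abstractions. The *own* transitions of $G$ are those derivable from Table 1, where $X(\tilde c)$ has none. A tuple $\tilde c$ is *active* in $G$ if the rules would pass a transition of $X(\tilde c)$ on to $G$.

**Lemma 3.2.** *$G[K]\xrightarrow{\lambda}p$ holds if and only if either $p$ is $G'[K]$ for an own transition $G\xrightarrow{\lambda}G'$, or $K(\tilde c)\xrightarrow{\lambda}p$ for some $\tilde c$ active in $G$. If $X$ occurs in $G$ only under prefixes, no tuple is active.*

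*Proof.* Both directions are inductions on derivations. For the last statement, note that unfolding an inner recursion leaves all occurrences of $X$ under prefixes. ∎

**Theorem 3.3.** *Every judgment derivable in $\mathcal A$ is valid.*

*Proof.* The strong axioms relate processes with the same transitions. The rules (Eq), (Incl), (Inst), (Case) and (Int2) follow directly from the definitions. In their weak versions we use that answers are nonempty paths, which remain available under $+$ and $\int$.

Axiom (Tau1) follows from $\tau.p\approx p$. In (Tau2), (Tau3) and (Add), each extra transition on the right is answered by a two-step path on the left. In (Loop), the left side applied to $\tilde c$ has the transitions of $K(\tilde c)$ and a $\tau$-loop. It is therefore weakly bisimilar to $K(\tilde c)$, and the loop provides the initial $\tau$ step required by $\simeq$.

For (Rec2), suppose that $K'$ and $K[K']$ are closed and pointwise strongly bisimilar, and let $B:=\mathit{rec}X.K$. Consider all pairs $(G[K'],G[B])$. Own transitions lead to such pairs again. A transition of $K'(\tilde c)$ corresponds, up to $\sim$, to an own transition of $K(\tilde c)$, and hence to a transition of $B(\tilde c)$. The converse holds as well. So these pairs form a strong bisimulation up to $\sim$.

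For (Rec3), let $A:=\mathit{rec}X.K$ and $B:=\mathit{rec}X.K'$ be closed, and let $\mathcal R$ consist of all pairs $(G[A],G[B])$. We claim that each transition $G[A]\xrightarrow{\lambda}p$ is answered by a move $G[B]\overset{\lambda}{\Rightarrow}q$ along a nonempty path, with $p\;\mathcal R{\approx}\;q$.

This is clear for own transitions. Otherwise $A(\tilde c)\xrightarrow{\lambda}p$ for some active $\tilde c$. Then $p$ is $G'[A]$ for an own transition $K(\tilde c)\xrightarrow{\lambda}G'$, so $K[B](\tilde c)\xrightarrow{\lambda}G'[B]$. By the premise, $K[B](\tilde c)\simeq K'[B](\tilde c)$, and the latter has the transitions of $B(\tilde c)$. Hence $B(\tilde c)\overset{\lambda}{\Rightarrow}q\approx G'[B]$ along a nonempty path. Its first step is also a step of $G[B]$, which proves the claim.

The symmetric claim holds too. So $\mathcal R{\approx}$ and $\mathcal R^{-1}{\approx}$ are weak simulations, and ${\approx}\mathcal R{\approx}$ is a weak bisimulation (cf. [SM92]). Thus $\mathcal R\subseteq{\approx}$. Taking $X(\tilde c)$ for $G$ in the two claims gives $A(\tilde c)\simeq B(\tilde c)$. ∎

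### 3.4. Completeness

Our normal forms are linear processes in the style of [BG94]. We first represent an automaton in this form, then saturate it, and finally merge equivalent states. All equations in this subsection are meant as derivable in $\mathcal A$.

Fix a finite set of actions containing $\tau$. We let $\gamma$ range over these actions and the prefix $\delta(d)$. The letters $s$ and $z$ denote tuples of real variables.

**Definition 3.4.** A *definable transition relation* $\rho$ is given by formulas $\rho_\gamma(s,s')$. Only $\rho_{\delta(d)}$ may also have $d$ free, and it must imply $0<d<1$. We define
$$[\rho]K:=(s)\sum_\gamma\int_{d,s'}\rho_\gamma(s,s')\to\gamma.K(s'),\qquad\qquad \mathit{lin}(\rho):=\mathit{rec}X.[\rho]X.$$
The relation $\mathit{id}$ consists of all loops $s\xrightarrow{\tau}s$. The relation $\rho;\sigma$ contains $s\xrightarrow{\lambda}s''$ whenever $s\xrightarrow{\mu}s'$ in $\rho$ and $s'\xrightarrow{\nu}s''$ in $\sigma$, where $(\mu,\nu)$ is $(\tau,\lambda)$, or $(\lambda,\tau)$, or a pair of delays with $\mu+\nu=\lambda<1$.

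The relations $\mathit{id}$, $\rho\cup\sigma$ and $\rho;\sigma$ are definable. The transitions between the processes $\mathit{lin}(\rho)(\tilde c)$ are exactly those of $\rho$.

We write $E\sqsubseteq F$ for $E+F\doteq F$. By (A1)–(A4), this is a preorder in which $\mathbf 0$ is least and $+$ gives least upper bounds. Moreover, $E\sqsubseteq F$ and $F\sqsubseteq E$ together yield $E\doteq F$.

**Lemma 3.5.**

1. *$\rho_\gamma(s,s')\rhd\gamma.K(s')\sqsubseteq([\rho]K)(s)$.*
2. *Suppose that $\varphi\wedge\rho_\gamma(s,s')\rhd\gamma.K(s')\sqsubseteq F$ for every $\gamma$, with $d,s'$ not free in $\varphi,F$. Then $\varphi\rhd([\rho]K)(s)\sqsubseteq F$.*
3. *$K\doteq K'$ implies $[\rho]K\doteq[\rho]K'$. Moreover,*
$$[\rho\cup\sigma]K\equiv[\rho]K+[\sigma]K,\qquad[\mathit{id}]K\equiv\tau.K,\qquad[\rho](\tau.K)=[\rho]K.$$

*Proof.* Item (1) follows from (G1) and (Int1). For (2), a case split on $\rho_\gamma$, using (G1) and (G2), gives $\varphi\rhd(\rho_\gamma\to\gamma.K(s'))\sqsubseteq F$. We then apply (Int2) and sum over $\gamma$.

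Each equation in (3) amounts to two inequalities, which follow from (1) and (2). The four statements additionally use congruence for prefixing, (Case), (Leib) and (Tau1), respectively. ∎

We use item (3) without further mention. Given an automaton with locations $L_1,\dots,L_m$, we code the state $(L_i,v)$ as the tuple $(i,v)$. Tuples that are not codes have no transitions. With this coding, the transition relation of the automaton is definable.

**Theorem 3.6 (representability).** *If $\rho$ is the transition relation of an automaton, then $L_i(\tilde x)\equiv\mathit{lin}(\rho)(i,\tilde x)$ for each location $L_i$.*

*Proof.* Let $K:=(\ell,\tilde x)\sum_i(\ell=i)\to L_i(\tilde x)$. By (G1) and (G2), $K(i,\tilde x)\equiv L_i(\tilde x)$.

By (Rec1), $L_i$ is strongly equal to its head. One more unfolding turns $L_i(\tilde x)$ into the body of (1), with the head in place of $W$. Its guarded summands are strongly equal to $\alpha.K(j,\tilde x[r])$ under the guard $g$, for each edge $g\to\alpha(r).L_j$, and to $\delta(d).K(i,\tilde x+d)$ under the guard $J(\tilde x,d)$. By (Leib), these are the summands of $([\rho]K)(i,\tilde x)$. Comparing them as in Lemma 3.5 gives
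$$(\ell=i)\rhd K(\ell,\tilde x)\equiv([\rho]K)(\ell,\tilde x).$$
If $\ell\notin\{1,\dots,m\}$, both sides are strongly equal to $\mathbf 0$. So $K\equiv[\rho]K$ by (Case), and (Rec2) applies. ∎

Saturation begins by adding a $\tau$-loop to every state.

**Lemma 3.7.** *$\tau.\mathit{lin}(\rho)=\mathit{lin}(\rho\cup\mathit{id})$.*

*Proof.* Let $A:=\mathit{rec}X.[\rho](\tau.X)$. Then $\mathit{lin}(\rho)=A$ by (Rec3), and $\tau.A\equiv\tau.[\rho](\tau.A)$ by (Rec1). Using (Rec2), and then (Loop) under (Rec3), we obtain
$$\tau.A\;\equiv\;\mathit{rec}X.\tau.[\rho]X\;=\;\mathit{rec}X.\mathit{rec}Y.(\tau.Y+[\rho]X).$$
The abstraction $D:=\mathit{lin}(\rho\cup\mathit{id})$ satisfies $D\equiv\tau.D+[\rho]D$. By two applications of (Rec2), it is strongly equal to the last term. ∎

**Lemma 3.8.** *If $K'\equiv[\sigma]K+K'$, then $[\rho]K'=[\rho]K'+[\rho;\sigma]K$.*

*Proof.* By Lemma 3.5(2) and (Case), it suffices to derive $\gamma.K(s'')\sqsubseteq([\rho]K')(s)$ under a condition $\rho_{\gamma_1}(s,s')\wedge\sigma_{\gamma_2}(s',s'')$. Here $(\gamma_1,\gamma_2)$ is $(\tau,\gamma)$, or $(\gamma,\tau)$, or $(\delta(d_1),\delta(d_2))$. In the last case $\gamma$ is $\delta(d)$, and the condition also contains $d=d_1+d_2$.

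Under this condition, Lemma 3.5(1) and the hypothesis give
$$K'(s')\equiv\gamma_2.K(s'')+K'(s')\qquad\text{and}\qquad\gamma_1.K'(s')\sqsubseteq([\rho]K')(s).$$
It remains to derive $\gamma.K(s'')\sqsubseteq\gamma_1.(\gamma_2.K(s'')+K'(s'))$. In the three cases this follows from (Tau2), from (Tau3), and from (Add) with (Leib). ∎

The next lemma takes the place of the elimination of silent cycles. We unfold the process into two alternating copies and add the composite transitions to one copy at a time. The two copies are then identified by strong reasoning.

**Lemma 3.9 (squaring).** *$\mathit{lin}(\rho)=\mathit{lin}(\rho\cup(\rho;\rho))$.*

*Proof.* Put $\sigma:=\rho;\rho$, $A:=\mathit{lin}(\rho)$ and $D:=\mathit{lin}(\rho\cup\sigma)$. For an abstraction $K$, let
$$N_K:=\mathit{rec}X.([\rho]K+[\sigma]X)$$
with $X$ fresh.

*First copy.* Since $A\equiv[\rho][\rho]A$, rule (Rec2) gives $A\equiv\mathit{rec}X.[\rho][\rho]X$. By Lemma 3.8 and (Rec3),
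$$A=B,\qquad\text{where } B:=\mathit{rec}X.([\rho][\rho]X+[\sigma]X).$$

*Second copy.* Let $B':=[\rho]B$. From $B\equiv[\rho]B'+[\sigma]B$ we get $B\equiv N_{B'}$ by (Rec2). Thus $B'\equiv[\rho]N_{B'}$, and (Rec2) gives $B'\equiv\mathit{rec}Y.[\rho]N_Y$. By (Rec1) we have $N_Y\equiv[\rho]Y+N_Y$. So Lemma 3.8 and (Rec3) yield
$$B'=C,\qquad\text{where } C:=\mathit{rec}Y.([\rho]N_Y+[\sigma]Y).$$

*Identifying the copies.* From $D\equiv[\rho]D+[\sigma]D$ we get $D\equiv N_D$ by (Rec2). Hence $D\equiv[\rho]N_D+[\sigma]D$, and (Rec2) gives $D\equiv C$.

Altogether, $A\equiv[\rho]A=[\rho]B=C\equiv D$. ∎

**Theorem 3.10 (saturation).** *Let $\rho$ be the transition relation of an automaton, and let $\rho^*$ be the set of its short weak moves. Then $\rho^*$ is definable, and $\tau.\mathit{lin}(\rho)=\mathit{lin}(\rho^*)$.*

*Proof.* Let $\rho_0:=\rho\cup\mathit{id}$ and $\rho_{j+1}:=\rho_j\cup(\rho_j;\rho_j)$. Each $\rho_j$ is definable and contained in $\rho^*$.

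By induction, $\rho_j$ contains every short weak move realized by a path of at most $2^j$ steps. Indeed, the two halves of such a path realize short weak moves whose labels combine as in Definition 3.4. By Proposition 2.5, $\rho_j$ is $\rho^*$ for some $j$. Now apply Lemma 3.7 once and Lemma 3.9 $j$ times. ∎

The last ingredient is the product construction of [Mil84], with parameters as in [HLR01, LY02].

**Theorem 3.11 (mergeability).** *If the formula $\theta(s,z)$ defines a strong bisimulation for a definable relation $\sigma$, then $\theta(s,z)\rhd\mathit{lin}(\sigma)(s)\equiv\mathit{lin}(\sigma)(z)$.*

*Proof.* Define a relation $\pi$ on pairs of tuples by
$$\pi_\gamma(sz,s'z'):=\theta(s,z)\wedge\sigma_\gamma(s,s')\wedge\sigma_\gamma(z,z')\wedge\theta(s',z').$$
Let $A:=\mathit{lin}(\sigma)$ and $K:=(s,z)\big(\theta(s,z)\to A(s)\big)$. We show that $K\equiv[\pi]K$.

Under $\neg\theta(s,z)$, both sides are strongly equal to $\mathbf 0$. Under $\theta(s,z)$, we have $K(s,z)\equiv([\sigma]A)(s)$, and we compare summands.

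Under $\pi_\gamma$ we have $\gamma.K(s',z')\equiv\gamma.A(s')$. By Lemma 3.5(1), this expression lies below both $([\sigma]A)(s)$ and $([\pi]K)(s,z)$. The first bound and Lemma 3.5(2) give $([\pi]K)(s,z)\sqsubseteq([\sigma]A)(s)$. Since $\theta$ defines a bisimulation, $\theta(s,z)\wedge\sigma_\gamma(s,s')$ implies $\exists z'\,\pi_\gamma$. So the second bound, (Case) and Lemma 3.5(2) give the reverse inequality under $\theta(s,z)$.

Hence $K\equiv\mathit{lin}(\pi)$ by (Rec2). Symmetrically, $(s,z)\big(\theta(s,z)\to A(z)\big)\equiv\mathit{lin}(\pi)$. The result follows by (G1). ∎

We can now prove completeness over all timed automata.

**Theorem 3.12.** *Let $L,L'$ be closed automaton terms with clocks among $\tilde x$, and let $\varphi(\tilde x)$ be a condition.*

1. *$\mathcal A$ derives $\varphi\rhd\tau.L(\tilde x)=\tau.L'(\tilde x)$ if and only if $(L,v)\approx(L',v)$ for all $v\models\varphi$.*
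2. *$\mathcal A$ derives $\varphi\rhd L(\tilde x)=L'(\tilde x)$ if and only if $(L,v)\simeq(L',v)$ for all $v\models\varphi$.*

*Proof.* By Theorems 3.3 and 3.6, $L(v)\sim(L,v)$, and likewise for $L'$. Since $\tau.p\approx p$, both "only if" parts follow from Theorem 3.3.

For the converses, take an automaton in which $L$ and $L'$ are the locations $L_i$ and $L_j$. Let $\rho$ be its transition relation, and put $A:=\mathit{lin}(\rho)$ and $S:=\mathit{lin}(\rho^*)$. By Proposition 2.4, for each pair of locations the relation $\approx$ is a union of regions of joint valuations. So it is defined by a formula $\theta$. It matches short weak moves by short weak moves, so it is a strong bisimulation for $\rho^*$. Theorems 3.10 and 3.11 give
$$\tau.A=S\qquad\text{and}\qquad\theta(s,z)\rhd S(s)\equiv S(z).\tag{2}$$
In case (1), $\varphi$ implies $\theta((i,\tilde x),(j,\tilde x))$, and the claim follows from Theorem 3.6.

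In case (2), let $\rho^+:=\rho;\rho^*$. This relation contains $\rho$ and consists of the short weak moves realized by nonempty paths. By Lemma 3.8,
$$A\equiv[\rho]A=[\rho](\tau.A)=[\rho]S=[\rho]S+[\rho^+]S\equiv[\rho^+]S.$$
Under $\varphi$, every $\rho^+$-transition of $(i,\tilde x)$ is matched by a $\rho^+$-transition of $(j,\tilde x)$ with a $\theta$-related target, and conversely. To see this, answer the first step of the path using $\simeq$ and the remaining steps using $\approx$. Lemma 3.5, (Case) and the second judgment in (2) now give
$$\varphi\rhd([\rho^+]S)(i,\tilde x)\equiv([\rho^+]S)(j,\tilde x).$$
Theorem 3.6 concludes the proof. ∎

Taking $\varphi$ to say that all clocks are zero gives the usual equivalences of timed automata from their initial states.

## 4. The Need for Auxiliary Operators

We now return to the automaton calculus alone. Judgments have the form $\varphi\rhd L=L'$, where $\varphi$ is a clock constraint. Such a judgment is *valid for* an equivalence if all its closed instances are related by that equivalence at every valuation satisfying $\varphi$.

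### 4.1. Axiom Systems of Bounded Width

**Definition 4.1.** A judgment has *width at most $k$* if it is obtained, by renaming one visible action to $\tau$, from a judgment that is valid for $\approx$ and whose $\tau$-edges carry at most $k$ different reset sets.

This notion covers axiom schemes in the usual sense. By a *scheme* we mean a judgment that displays finitely many edges and has metavariables for terms, sums of edges, constraints, actions and reset sets. The terms and sums substituted for metavariables may contain variables bound by the scheme. Side conditions are allowed, provided they remain true when the $\tau$-edges inside these terms and sums are made visible. Constraint entailments, freshness conditions and guardedness conditions all qualify.

Suppose that a scheme displays $k$ edges and is sound for $\approx$. Given an instance, rename to a fresh action every $\tau$ that does not label a displayed edge. The result is again an instance, hence valid, and its $\tau$-edges carry at most $k$ reset sets. So the instances of any finite set of sound schemes have bounded width.

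We call $X$ *guarded* in $L$ if every free occurrence of $X$ lies under a visible edge or under a *tick*. A tick is an edge that resets some clock $x$ and whose guard implies $x\ge1$. By Example 3.1, guards of the form $x>0$ could not be admitted here.

The system $\mathcal B_k$ has as axioms all judgments valid for $\sim$ and all judgments of width at most $k$. Its rules are in Table 4.

| Name | Rule |
|---|---|
| (R1) | symmetry, transitivity, substitution of terms for variables, strengthening of conditions, and case analysis on conditions |
| (R2) | from $\psi\rhd L=L'$ infer $\mathit{wait}_J(T+g\to\alpha(r).L)=\mathit{wait}_J(T+g\to\alpha(r).L')$, if $v\models g$ implies $v[r]\models\psi$ |
| (R3) | from $L=L'$ infer $\mathit{rec}X.L=\mathit{rec}X.L'$ |
| (R4) | from $L'=L\{L'/X\}$ infer $L'=\mathit{rec}X.L$, if $X$ is guarded in $L$ |

*Table 4. Rules of $\mathcal B_k$.*

### 4.2. A Family of Equations

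Fix $k$ and let $n:=k+2$. Let $P$ be the closed term given by the equations
$$\begin{aligned}
P&:=\mathit{urg}\big(b.P+\tau(y_1).F_1\big),\\
F_i&:=\mathit{lazy}\big(y_i>0\to\tau(y_{i+1}).F_{i+1}\big)\qquad(1\le i<n),\\
F_n&:=\mathit{lazy}\big(y_n>0\to\tau.P\;+\;y_n>0\to a.H\big),\\
H&:=\mathit{lazy}\big((y_1=1\vee\dots\vee y_n=1)\to a.H\big).
\end{aligned}$$
Let $P'$ be given by the same equations with $\mathit{lazy}$ in place of $\mathit{urg}$. Starting from $P$, each clock is reset before it is read. So all states $(P,v)$ are strongly bisimilar, and we write $P$ for any of them. The same holds for $P'$.

**Proposition 4.2.** *$P\simeq P'$.*

*Proof.* Relate states at corresponding locations whose valuations agree on the clocks in use. These are none at $P$, the clocks $y_1,\dots,y_i$ at $F_i$, and all clocks at $H$. Every transition is matched by the corresponding one, except a delay $d$ at $P'$. This delay is answered from $P$ by going once around the silent cycle and waiting $d/n$ in each $F_i$. ∎

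Thus $P'$ can stay in its equivalence class while time passes, whereas $P$ can only leave the class and return. We show that laws of width at most $k$ preserve this difference.

**Definition 4.3.** A state $(L,v)\approx P$ is *resting* if $(L,v)\xrightarrow{d}(L,v+d)\approx P$ for all sufficiently small $d>0$. A state *settles* if, for every $\varepsilon>0$, it reaches a resting state by a silent path of duration less than $\varepsilon$.

**Lemma 4.4.** *$P'$ settles and $P$ does not.*

*Proof.* $P'$ is resting. A resting state reachable from $P$ would have a delay transition and a weak $b$-move. It would therefore be $(F_n,w)$ with $w(y_n)>0$. But this state can perform $a$, whereas $P$ has no weak $a$-move. ∎

**Lemma 4.5.** *Let $q\approx P$, and let $\varepsilon>0$ be sufficiently small. Suppose that a silent path of duration $\varepsilon$ leads from $q$ to a state weakly bisimilar to $P$, and that its edges carry at most $k$ different reset sets. Then $q$ reaches a resting state by a silent path of duration less than $\varepsilon$.*

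*Proof.* Take $\varepsilon<1$ so small that no clock occurring in $q$, if left running, has an integer value at any time in $(0,\varepsilon]$. Let $(L,v)$ be the state at the end of the last delay of the path. We first show that $(L,v)\approx P$.

Only $\tau$ steps follow $(L,v)$ on the path, so it has a weak $b$-move. Since $q\approx P$, it is weakly bisimilar to a state reached from $P$ by a silent path of duration $\varepsilon$. That state has a weak $b$-move too. It is therefore either $P$ or a state $(F_n,w)$ with
$$\varepsilon\ge w(y_1)>w(y_2)>\dots>w(y_n)>0.$$

Assume the second case. The last reset of a clock along the path happens at the last use of one of at most $k$ reset sets. So the clocks that were reset take at most $k$ different values in $v$. One of the $k+1$ numbers $w(y_2),\dots,w(y_n)$, say $w(y_j)$, is none of these values.

We claim that $v(x)-w(y_j)$ is not an integer, for any clock $x$ of $q$. If $x$ was reset, the two values are distinct and lie in $[0,1)$. Otherwise, the difference is the value of $x$ at time $\varepsilon-w(y_j)\in(0,\varepsilon)$, which is not an integer by the choice of $\varepsilon$. Moreover, neither $w(y_j)$ nor any $w(y_j)-w(y_i)$ with $i\ne j$ is an integer.

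So a small change of $w(y_j)$ yields a valuation $w'$ with $v\oplus w\cong v\oplus w'$. By Proposition 2.4,
$$(F_n,w)\approx(L,v)\approx(F_n,w').$$
But $(F_n,w)$ can perform $a$, wait $1-w(y_j)$ and perform $a$ again, and $(F_n,w')$ cannot. This contradiction shows that $(L,v)\approx P$.

During the last delay, after its first instant, no clock has an integer value and all clock differences are constant. These valuations therefore lie in the region of $v$. Apply Proposition 2.4, with $P$ taken at the zero valuation. All these states are weakly bisimilar to $P$, so the midpoint of the last delay is resting. ∎

### 4.3. Incompleteness

Let $\approx_\circ$ be the largest weak bisimulation in which related states either both settle or both fail to settle. It is an equivalence contained in $\approx$. We use the following criterion.

> (†) Let $\mathcal S$ be a weak simulation such that $q$ settles whenever $p\,\mathcal S\,q$ and $p$ is resting. Then $q$ settles whenever $p\,\mathcal S\,q$ and $p$ settles.

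Indeed, a silent path of duration less than $\varepsilon/2$ from $p$ to a resting state is answered by a silent path of the same duration from $q$ to a state that settles. Strong bisimilarity preserves resting, so (†) gives ${\sim}\subseteq{\approx_\circ}$.

**Proposition 4.6.** *Every judgment derivable in $\mathcal B_k$ is valid for $\approx_\circ$.*

*Proof.* The strong axioms and (R1) are immediate. In the other cases we consider closed instances.

*Axioms of width at most $k$.* Let $\iota$ be the action that is renamed to $\tau$, and write $\bar p$ for the result of this renaming in a state $p$. We may assume that $\iota$ does not occur in the substituted terms. Replace their $\tau$-edges by $\iota$-edges. The instance then has the form $(\bar p,\bar q)$, where $p\approx q$ are states of an automaton whose $\tau$-edges carry at most $k$ reset sets.

The pairs $(\bar p,\bar q)$ with $p\approx q$ in this automaton form a symmetric weak bisimulation. Suppose that $\bar p$ is resting. For all small $\varepsilon$, the delay $\varepsilon$ of $p$ is answered by a silent path from $q$, which uses no $\iota$-edge. Its renaming leads from $\bar q\approx P$ to a state weakly bisimilar to $P$, and carries at most $k$ reset sets. By Lemma 4.5, $\bar q$ settles. So (†) applies.

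*Rule (R2).* Add to $\approx_\circ$ the pairs formed by the two sides of the conclusion at equal valuations. The result is a weak bisimulation. The states in a new pair have the same delays, and these lead to new pairs. So one state is resting exactly when the other is, and (†) applies in both directions.

For the remaining rules, we write $G[A]$ for $G\{A/X\}$. Given closed terms $A$ and $B$, we call $(G[A],v)$ and $(G[B],v)$ *twins* if $G$ has at most $X$ free and is not $X$ itself. Let $\mathcal T$ be the relation of being twins. Twins have corresponding transitions. Delays lead to twins, and edges lead to twins or to a pair $((A,w),(B,w))$. Consequently, once $\mathcal T\subseteq{\approx}$ is known, a state is resting exactly when its twin is.

*Rule (R3).* Let $A:=\mathit{rec}X.L$ and $B:=\mathit{rec}X.L'$. At every valuation,
$$A\;\sim\;L[A]\;\mathcal T\;L[B]\;\approx_\circ\;L'[B]\;\sim\;B.\tag{3}$$
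It follows that ${\sim}\mathcal T{\approx_\circ}$ is a weak simulation. Symmetrically, so is ${\sim}\mathcal T^{-1}{\approx_\circ}$. Hence ${\approx_\circ}\mathcal T{\approx_\circ}$ is a weak bisimulation, and twins agree on resting. By (†), both weak simulations preserve settling. Thus $\mathcal T\subseteq{\approx_\circ}$, and (3) gives the conclusion.

*Rule (R4).* Let $A:=L'$ and $B:=\mathit{rec}X.L$. Let $c$ be the number of clocks of $L$, and let $L^*$ consist of $c+2$ copies of $L$ nested at $X$. By the two preceding cases, $\approx_\circ$ at all valuations is preserved by contexts. So for every $G$, including $X$, we have at all valuations
$$G[A]\approx_\circ G[L^*[A]]\qquad\text{and}\qquad G[B]\approx_\circ G[L^*[B]].$$
Call the twins built from $G\{L^*/X\}$ *deep*. The relation $\mathcal S:={\approx_\circ}\mathcal T{\approx_\circ}$ contains every pair $((A,v),(B,v))$, and each of its pairs is componentwise $\approx_\circ$-equivalent to a pair of deep twins.

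A path realizing a short weak move crosses at most one visible edge. It crosses at most one tick for each clock, since a second tick would require a full time unit. From a deep twin, reaching $X$ requires crossing $c+2$ guarding edges of $L$, so such a path does not reach $X$. The other twin can therefore copy it, and the two paths end in twins.

Hence $\mathcal S$ is a weak bisimulation, and twins agree on resting. Copying short silent paths now shows that deep twins agree on settling. Therefore $\mathcal S\subseteq{\approx_\circ}$. ∎

From Proposition 4.2, Lemma 4.4 and Proposition 4.6 we obtain the negative result.

**Theorem 4.7.** *For every $k$, the system $\mathcal B_k$ is sound for $\approx$, but it does not derive $\varphi\rhd P=P'$ for any satisfiable $\varphi$, although $P\simeq P'$. Hence no finite set of sound axiom schemes of the automaton calculus is complete for $\approx$ or for $\simeq$, even together with all laws of strong timed bisimilarity and the rules of Table 4.*

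By Theorem 3.12, the single finite system $\mathcal A$ derives all these equations.

## 5. Related Work

### 5.1. Timed Calculi

The closest result is that of Lin and Yi [LY02], whose proof system is complete for strong timed bisimilarity of timed automata. They work directly in the language of automata. Theorem 4.7 shows, for our variant of that language, that finitely many $\tau$-laws cannot extend such a system to the weak equivalence. Other work on strong equivalences over dense time includes [AJ95, FK95]. Laws for $\tau$ in real-time ACP are studied by Klusener [Klu93], and choice over the reals goes back to the integration operator of Baeten and Bergstra [BB91].

For discrete time, Bravetti [Bra21] axiomatizes observational congruence with unguarded recursion. He takes normal forms in a basic calculus with a bare delay prefix, and abbreviation (1) is a dense-time counterpart of his axiom for the timed prefix. His proof removes unguarded recursion and then applies weak unique fixpoint induction with delays as guards. Example 3.1 shows that this last step is unsound over dense time.

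### 5.2. Saturation and Auxiliary Operators

Saturation is a classical tool in completeness proofs [BK88, Mil89], and Brengos and Peressotti [BP19] treat weak timed equivalences by saturation at the semantic level. What we need in addition is that saturation can be carried out by a finite derivation. Proposition 2.5 is related to the definability of reachability relations of timed automata [CJ99], and retimings are a local form of the time automorphisms of [BL12].

Our two theorems follow a pattern known from parallel composition, which is finitely axiomatizable with auxiliary merge operators [BK84] but not without auxiliary operators [Mol90]. Sewell [Sew97] shows that recursion by itself already prevents finite purely equational axiomatizations, and he considers axiomatizing observational congruence relative to strong bisimilarity. The obstruction in Theorem 4.7 is a different one, since $\mathcal B_k$ contains every strong law and a fixpoint rule.

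## 6. Future Work

Theorem 3.12 concerns closed automaton terms, and it applies to networks of automata only after their product has been formed. It would be useful to extend it to open terms and to give laws for parallel composition itself. Timed branching bisimilarity needs another method, because saturation is unsound for it. Finally, Theorem 4.7 leaves room for an explicit infinite family of laws that is complete within the automaton calculus.
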